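\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\br}{\{\cdot,\cdot\}}

\begin{document}

\title[Exotic cluster structures by gluing]{Exotic cluster structures on $SL_n$ with minimal Belavin--Drinfeld data by gluing stable variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D17, 13F60}
\keywords{Poisson--Lie group, cluster algebra, Belavin--Drinfeld triple}

\begin{abstract}
Eisner proved that every Belavin--Drinfeld triple of minimal size for $SL_n$ admits a compatible cluster structure with a locally regular initial seed and the predicted number of stable variables. We give a short proof. The Sklyanin bracket is a standard bracket plus two terms. In a well chosen seed, such a term changes only the bracket of two stable variables $a,b$, to which it adds a product $uv$ of two cluster variables. The change is absorbed by replacing $a$ with $ab-uv$ and making $b$ mutable. The few Poisson coefficients that are needed come from the Jacobi identity. The proof covers every R-matrix in the Belavin--Drinfeld class.
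\end{abstract}

\maketitle

\section{Introduction}

One coordinate ring can carry several cluster structures in the sense of \cite{FZ1}, and Poisson geometry offers a way to find them \cite{GSV1}. On a simple complex Lie group, the structure of Berenstein, Fomin and Zelevinsky \cite{BFZ} is compatible with the standard Poisson--Lie bracket. That bracket belongs to the trivial class in the Belavin--Drinfeld (BD) classification of R-matrices \cite{BD}. Gekhtman, Shapiro and Vainshtein conjectured in \cite{GSV2} that each of the other classes has its own, ``exotic'', cluster structure.

For $SL_n$, the first cases to be settled were $n<5$ \cite{GSV2}, $n=5$ \cite{E5}, the Cremmer--Gervais class \cite{GSVCG}, and the classes in which a single simple root is mapped to another \cite{E1,E2}. The proof in \cite{E1} modifies two families of minors and computes their brackets case by case. All oriented aperiodic classes were then treated in \cite{GSVp}. A more conceptual approach appeared in \cite{GSVu}: one constructs a rational Poisson map from a standard bracket to the exotic one, inverts it, and then checks the quiver and the exchange relations. Voloshyn \cite{V} studied how such maps transfer properties between cluster structures. Eisner and Stella \cite{ES} recently attached a seed to every double reduced word by thawing some of the stable variables, and showed that for $SL_n$ these seeds belong to the structures of \cite{GSVu}.

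This paper gives a short proof of the main theorem of \cite{E1}. We start from a standard seed whose reduced word crosses the root $\alpha$ first and the root $\beta$ last, where $\alpha\mapsto\beta$ is the BD data. In this seed the passage to the exotic bracket consists of two applications of one elementary operation, which we call gluing. Each application changes one variable and adds two arrows. When $\alpha$ or $\beta$ is the middle root, one mutation is inserted between the two. The only facts about cluster structures on $SL_n$ that we quote concern the standard structure, and they are the ones that \cite{E1} uses for its own standard seed.

Several ingredients have earlier sources. The binomials $ab-uv$ and the choice of variables to unfreeze are those of \cite{E1}. The substitution in Lemma~\ref{lem:Poisson} is a very simple Poisson map of the kind introduced in \cite{GSVu}, and we expect our seed to be among those of \cite{ES}. Seeds in which a stable vertex is a source or a sink are the optimized seeds of \cite{GHKK}. The constraint that the Jacobi identity puts on a monomial perturbation of a log canonical bracket is basic in \cite{MPS,LM}, and that theory was applied to BD brackets in the matrix entries in \cite{LV}. Our contribution is to choose a seed in which the perturbation is a single monomial, and to deduce the theorem from this alone.

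\section{Background and main results}

\subsection{Cluster structures}

Let $\F=\mathbb C(SL_n)$. A \emph{seed} $\Sigma$ is a set of algebraically independent generators of $\F$, called its \emph{variables}, together with a quiver on this set. Each variable is either \emph{mutable} or \emph{stable}. The quiver has no loops and no $2$-cycles, and arrows between stable variables are always discarded. For a mutable variable $x$ put
\[
y_x=\frac{\prod_{t\to x}t}{\prod_{x\to t}t},\qquad
x^*=\frac1x\Bigl(\prod_{t\to x}t+\prod_{x\to t}t\Bigr).
\]
The sum in parentheses is the \emph{exchange polynomial} of $x$. The \emph{mutation} $\mu_x$ adds an arrow $s\to t$ for each path $s\to x\to t$, cancels $2$-cycles, reverses the arrows at $x$, and replaces $x$ by $x^*$. The \emph{cluster structure} $\mathcal C(\Sigma)$ consists of all seeds obtained from $\Sigma$ by mutations. It is \emph{regular} if all their variables are regular functions on $SL_n$. The seed $\Sigma$ is \emph{locally regular} if its own variables and all the $x^*$ are regular.

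A seed is \emph{log canonical} for a Poisson bracket if $\omega(f,g)=\{f,g\}/(fg)$ is constant for any two of its variables. Then $\omega$ is constant on pairs of Laurent monomials, skew-symmetric, and turns products into sums in each argument. A cluster structure is \emph{compatible} with the bracket if all its seeds are log canonical. We call a log canonical seed a \emph{Poisson seed} if, for every mutable $x$,
\begin{equation}\label{eq:seed}
\omega(y_x,x)=1,\qquad \omega(y_x,t)=0\quad\text{for all other variables }t.
\end{equation}
In terms of the extended exchange matrix $\tilde B$ and the coefficient matrix $\Omega$, this reads $\tilde B\Omega=\pm[I\ 0]$. In particular, $\tilde B$ has full rank.

\begin{prop}[{\cite[Theorem 1.4]{GSV1}, \cite[Section 3]{BZ}}]\label{prop:mut}
A mutation of a Poisson seed is a Poisson seed. Hence a Poisson seed generates a compatible cluster structure.
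\end{prop}

\subsection{Poisson--Lie groups}

Fix a nondegenerate invariant form on $\mathfrak{sl}_n$, with Casimir element $\mathfrak t$. An \emph{R-matrix} is a solution $r\in\mathfrak{sl}_n\otimes\mathfrak{sl}_n$ of the classical Yang--Baxter equation with $r+r^{21}=\mathfrak t$. For $\xi\in\mathfrak{sl}_n$ let $\xi^L$ and $\xi^R$ be the derivatives along $X\mapsto Xe^{s\xi}$ and $X\mapsto e^{s\xi}X$. For $r=\sum\xi_i\otimes\eta_i$ put $r^L(f,g)=\sum\xi_i^Lf\cdot\eta_i^Lg$, and define $r^R$ likewise. The \emph{Sklyanin bracket} of $r$ is $r^L-r^R$. We write $\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi$.

\begin{prop}[{\cite[Proposition 12.11]{RS}}]\label{prop:two}
For any two R-matrices $r$ and $\tilde r$, the bracket $r^L-\tilde r^{R}$ is Poisson.
\end{prop}

(The skew parts of $r$ and $\tilde r$ have the same invariant Schouten square, so the left and right contributions to the Jacobi identity cancel.)

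Fix root vectors with $(e_\delta,e_{-\delta})=1$. Let $r_0$ be an element of the tensor square of the Cartan subalgebra such that $r_0+r_0^{21}$ is the Cartan part of $\mathfrak t$. Then
\[
r_{std}=r_0+\sum_{\delta>0}e_{-\delta}\otimes e_\delta
\]
is an R-matrix, and its Sklyanin bracket is called \emph{standard}. Number the simple roots by $1,\dots,n-1$. A BD triple of minimal size is $T_{\alpha\beta}=(\{\alpha\},\{\beta\},\alpha\mapsto\beta)$ with $\alpha\ne\beta$. Its \emph{class} consists of the R-matrices \cite{BD}
\begin{equation}\label{eq:r}
r=r_{std}+\theta\,e_{\alpha+1,\alpha}\wedge e_{\beta,\beta+1},
\qquad (\beta\otimes1)r_0+(1\otimes\alpha)r_0=0 .
\end{equation}
Here the $e_{ij}$ are matrix units, and the constant $\theta\ne0$ is determined by the root vectors. For this triple the number $k_T$ of simple roots outside $\{\alpha\}$ is $n-2$.

\subsection{Main results and outline}

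The conjecture of \cite{GSV2} asks for a cluster structure with $2k_T$ stable variables and an exchange matrix of full rank, compatible with all the brackets in the class of $T$. It also asks for regularity, and prescribes the upper cluster algebra, the toric action and the set of compatible Poisson--Lie brackets. For triples of minimal size these further assertions are the subject of \cite{E2}, and we do not discuss them. We prove the main theorem of \cite{E1}, for all choices of $r_0$ at once.

\begin{thm}\label{thm:main}
For every BD triple $T=T_{\alpha\beta}$ there is a cluster structure $\mathcal C_{\alpha\beta}$ on $SL_n$ with a locally regular initial seed, $2k_T$ stable variables and an extended exchange matrix of full rank, which is compatible with the Sklyanin bracket of every R-matrix in the class of $T$.
\end{thm}

Section~\ref{sec:basis} chooses a standard seed $\Sigma_0$. Section~\ref{sec:structure} turns it into the initial seed of $\mathcal C_{\alpha\beta}$ and proves compatibility, and Section~\ref{sec:reg} proves local regularity. The extra mutation needed for the middle root is examined in Section~\ref{sec:tech}.

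\section{A log canonical basis}\label{sec:basis}

\subsection{Standard seeds}

Consider an ordering of the rows and an ordering of the columns of $X\in SL_n$. For $1\le i\le n-1$, the \emph{current minor} of size $i$ uses the first $i$ rows and the first $i$ columns in these orderings. Minors are always evaluated with their indices increasing.

Start with the rows ordered $n,\dots,1$ and the columns ordered $1,\dots,n$. A \emph{step of level $i$} swaps the entries in positions $i,i+1$ of one ordering. It changes only the current minor of size $i$. A \emph{path} is a sequence of steps in which each pair of rows and each pair of columns is swapped exactly once. Thus a path reverses both orderings, and it contains a row step and a column step of every level.

The variables of the \emph{standard seed} of a path are the $n^2-1$ minors that are current at some moment. The $2(n-1)$ initial and final ones are stable; they are the lower left and the upper right corner minors of $X$. To build the quiver, suppose that a step of level $i$ replaces $f$ by $g$, and let $h$ run over the current minors of sizes $i\pm1$. The step contributes
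\begin{equation}\label{eq:rule}
\begin{array}{ll}
\text{column step:}&\text{an arrow } f\to g\text{ and half-arrows } g\to h\to f,\\
\text{row step:}&\text{an arrow } g\to f\text{ and half-arrows } f\to h\to g.
\end{array}
\end{equation}
Add all the contributions, cancelling opposite ones. Up to reversal of all arrows, this is the seed that \cite[Section 2]{BFZ} attaches to the path read backwards as a reduced word for $(w_0,w_0)$. The description by half-arrows is that of \cite{FG}.

\begin{prop}\label{prop:std}
Let $\Sigma$ be the standard seed of a path.
\begin{enumerate}
\item Its variables freely generate $\F$, and $\mathcal C(\Sigma)$ is regular.
\item There is a constant $\kappa\neq0$, depending only on the invariant form, such that $\Sigma$ is a Poisson seed for $\kappa^{-1}(r_{std}^L-r_{std}^R)$, for every $r_0$.
\end{enumerate}
\end{prop}

These facts are known. For (1) see \cite[Theorem 2.10]{BFZ} and \cite[Theorem 5.1]{GSV2}. For symmetric $r_0$, the coefficients in (2) are computed in \cite[Theorem 2.6]{KZ}, and \eqref{eq:seed} is \cite[Theorem 8.3]{BZ}; see also \cite[Theorem 4.18]{GSVb}. The skew part of $r_0$ preserves log canonicity because minors are weight vectors for the left and right torus actions. It does not affect \eqref{eq:seed} because each $y_x$ has weight zero \cite[Lemma 4.22]{GSVb}.

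\subsection{Choosing the seed}

We make three normalizations, none of which depends on $r_0$. Transposition of $X$ carries the brackets in the class of $T_{\alpha\beta}$ to those in the class of $T_{\beta\alpha}$: it transposes both tensor factors of $r$ and interchanges them. Since $\alpha\neq\beta$, we may assume that $\beta\ne n/2$. Rescaling the invariant form rescales all brackets, so we may assume that $\kappa=1$. Finally, conjugation by a diagonal matrix fixes $r_{std}$ and can multiply $\theta$ by any nonzero number, again because $\alpha\ne\beta$. So we may assume that $\theta=1$.

Define four derivations of $\F$, listed with their effect on a minor:
\[
\begin{array}{ll}
D_1=e_{\alpha+1,\alpha}^L&\text{replaces column $\alpha$ by column $\alpha+1$},\\[2pt]
E_1=e_{\beta,\beta+1}^L&\text{replaces column $\beta+1$ by column $\beta$},\\[2pt]
D_2=e_{\beta,\beta+1}^R&\text{replaces row $\beta$ by row $\beta+1$},\\[2pt]
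E_2=e_{\alpha+1,\alpha}^R&\text{replaces row $\alpha+1$ by row $\alpha$}.
\end{array}
\]
The result is zero if the index to be replaced is absent or the new index is already present. By \eqref{eq:r}, the brackets
\begin{equation}\label{eq:three}
\begin{aligned}
\br_0&=r_{std}^L-r_{std}^R,\\
\br_1&=r^L-r_{std}^R=\br_0+D_1\wedge E_1,\\
\br_2&=r^L-r^R=\br_1+D_2\wedge E_2
\end{aligned}
\end{equation}
lead from a standard bracket to the Sklyanin bracket of $r$. All three are Poisson by Proposition~\ref{prop:two}.

Choose a path that begins and ends as follows.
\[
\begin{array}{llcl}
\text{step}&\text{swaps}&\text{level}&\text{replaces}\\ \hline
\text{first}&\text{columns }\alpha,\alpha+1&\alpha&a_1\text{ by }u_1\\
\text{second}&\text{rows }\alpha,\alpha+1&n-\alpha&b_2\text{ by }v_2\\
\text{next to last}&\text{rows }\beta,\beta+1&\beta&u_2\text{ by }a_2\\
\text{last}&\text{columns }\beta,\beta+1&n-\beta&v_1\text{ by }b_1
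\end{array}
\]
The last column names the minors involved. Such a path exists because $\alpha\ne\beta$. Indeed, compare the orderings after the first two steps with those required before the last two. They agree on the pairs $\{\alpha,\alpha+1\}$ and $\{\beta,\beta+1\}$ and disagree on all other pairs. Sorting by adjacent swaps passes from the former to the latter and swaps just those other pairs, once each. Let $\Sigma_0$ be the standard seed of this path.

\begin{defn}
Let $D,E$ be derivations of $\F$. A stable variable $a$ of a seed is a \emph{$D$-source} if the only arrow at $a$ is a single arrow $a\to u$, and $D=u\,\partial/\partial a$. That is, $Da=u$ and $D$ kills the other variables of the seed. A stable variable $b$ is an \emph{$E$-sink} if the only arrow at $b$ is a single arrow $v\to b$, and $E=v\,\partial/\partial b$. If both hold and $u\ne v$, we call $(a,b)$ a \emph{$(D,E)$-pair}.
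\end{defn}

\begin{lem}\label{lem:pairs}
In $\Sigma_0$, $(a_1,b_1)$ is a $(D_1,E_1)$-pair and $a_2$ is a $D_2$-source. If $\alpha\ne n/2$, then $(a_2,b_2)$ is a $(D_2,E_2)$-pair and $a_1,b_1,a_2,b_2$ are distinct. If $\alpha=n/2$, then $E_2$ kills all variables except $a_1$ and $u_1$.
\end{lem}

\begin{proof}
A derivation that replaces an index $p$ by $q$ kills all current minors whenever $q$ precedes $p$ in the relevant ordering. When $q$ directly follows $p$, it kills all but one. So $D_1$ can be nonzero on a current minor only before the first step, $E_2$ only before the second, $D_2$ only after the next to last, and $E_1$ only after the last. As $\beta\ne n/2$, the nonzero values of $D_1,E_1,D_2$ on the variables are
\[
D_1a_1=u_1,\qquad E_1b_1=v_1,\qquad D_2a_2=u_2 .
\]
The only nonzero value of $E_2$ is $E_2b_2=v_2$ if $\alpha\neq n/2$. If $\alpha=n/2$, the first two steps have the same level, and $E_2$ is nonzero only on $a_1$ and $u_1$.

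Every level has steps of both kinds, so $u_1,v_1,u_2$ are mutable, and so is $v_2$ if $\alpha\ne n/2$. For the same reason $u_1\ne v_1$, since otherwise their level would have no row step. Likewise $u_2\neq v_2$ if $\alpha\ne n/2$.

Now apply \eqref{eq:rule}. The variable $a_1$ takes part only in the first step, whose half-arrows join it to stable variables. So its only arrow is $a_1\to u_1$. In the same way the only arrow at $b_1$ is $v_1\to b_1$. The variable $a_2$ takes part only in the last two steps. Besides $a_2\to u_2$, they can join it to just one mutable variable, namely $v_1$, when their levels are adjacent. They then contribute the half-arrows $v_1\to a_2$ and $a_2\to v_1$, which cancel. If $\alpha\ne n/2$, the first two steps similarly leave only $v_2\to b_2$ at $b_2$. In that case $a_1,b_2$ are lower left corner minors of different sizes, and $b_1,a_2$ are upper right corner minors of different sizes.
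\end{proof}

\section{The cluster structure $\mathcal C_{\alpha\beta}$}\label{sec:structure}

\subsection{Stable variables and the quiver}

Let $(a,b)$ be a $(D,E)$-pair of a seed $\Sigma$, with arrows $a\to u$ and $v\to b$. To \emph{glue} $a$ and $b$ means to
\begin{enumerate}
\item replace $a$ by the stable variable $c=ab-uv$;
\item declare $b$ mutable;
\item add the arrows $u\to b$ and $b\to c$.
\end{enumerate}
Since $a=(c+uv)/b$, the result is a seed. It has one stable variable fewer. In $\Sigma$ we have $y_u=aR/S$, where $R,S$ are coprime monomials involving neither $a$ nor $b$. In the glued seed
\begin{equation}\label{eq:y}
y_u=\frac{cR}{bS},\qquad y_b=\frac{uv}{c}.
\end{equation}
The remaining $y_x$ do not involve $a$ and are unchanged.

Let $\Sigma_1$ be obtained from $\Sigma_0$ by gluing $a_1$ and $b_1$, and put $c_1=a_1b_1-u_1v_1$. We define a seed $\Sigma_1'$ with a $(D_2,E_2)$-pair.
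\begin{itemize}
\item If $\alpha\ne n/2$, let $\Sigma_1'=\Sigma_1$. Here $(a_2,b_2)$ is still a $(D_2,E_2)$-pair, because the arrows at $a_2,b_2$ have not changed, and $D_2,E_2$ kill $a_1,b_1,u_1,v_1$ and hence $c_1$.
\item If $\alpha=n/2$, let $\Sigma_1'=\mu_{u_1}\Sigma_1$. Here $(a_2,c_1)$ is a $(D_2,E_2)$-pair, by Lemma~\ref{lem:middle}(1) below.
\end{itemize}
Gluing this pair in $\Sigma_1'$ gives the initial seed $\Sigma_{\alpha\beta}$, and we put $\mathcal C_{\alpha\beta}=\mathcal C(\Sigma_{\alpha\beta})$. It has $2(n-1)-2=2k_T$ stable variables and does not depend on $r_0$.

\begin{exa}
Take $n=3$, $\alpha=1$, $\beta=2$, and let $\Delta_I^J$ denote the minor with rows $I$ and columns $J$. For one choice of the path, the mutable variables of $\Sigma_{12}$ are $x_{32}$, $x_{12}$, $x_{13}$, $\Delta_{13}^{23}$, $\Delta_{13}^{12}$, $\Delta_{23}^{12}$. The stable ones are $x_{31}x_{13}-x_{32}x_{12}$ and $\Delta_{12}^{23}\Delta_{23}^{12}-\Delta_{13}^{23}\Delta_{13}^{12}$.
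\end{exa}

\subsection{Compatibility}

\begin{lem}\label{lem:Poisson}
Let $\Sigma$ be a Poisson seed for $\br$, with a $(D,E)$-pair $(a,b)$. Suppose that $\br'=\br+D\wedge E$ is also a Poisson bracket. Then gluing $a$ and $b$ gives a Poisson seed for $\br'$.
\end{lem}

\begin{proof}
On the variables of $\Sigma$ the two brackets differ only in $\{a,b\}'=\{a,b\}+uv$. Let $\omega$ refer to $\br$, and put
\[
z=\frac{ab}{uv}.
\]
For a variable $x\ne a,b$, subtract the Jacobi identity for $\br$ on $a,b,x$ from the one for $\br'$. What remains is
\[
\bigl(\omega(uv,x)-\omega(b,x)-\omega(a,x)\bigr)\,uvx=0 .
\]
Therefore
\begin{equation}\label{eq:z}
\omega(z,x)=0\quad\text{for }x\ne a,b,\qquad\text{and so}\qquad \omega(z,ab)=\omega(z,zuv)=0 .
\end{equation}
The monomial $y_v$ contains $b^{-1}$ and does not contain $a$, so $\omega(z,y_v)=-\omega(z,b)$. The monomial $z$ contains $v^{-1}$, so $\omega(z,y_v)=1$ by \eqref{eq:seed}. Hence
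\begin{equation}\label{eq:zb}
\{z,b\}=-zb,\qquad \{z,b\}'=-zb+uv\,\frac{\partial z}{\partial a}=-(z-1)b .
\end{equation}

Take $z$ and the variables other than $a$ as free generators of $\F$. Let $\phi$ be the automorphism that sends $z$ to $z-1$ and fixes the other generators. Then
\begin{equation}\label{eq:phi}
\{\phi f,\phi g\}'=\phi\{f,g\}\qquad\text{for all }f,g\in\F .
\end{equation}
It suffices to check this on generators. For the pair $z,b$ it is \eqref{eq:zb}. For $z$ and any other generator both sides vanish by \eqref{eq:z}. For two generators other than $z$, the two brackets coincide and their value is fixed by $\phi$.

Replace the variable $a$ of $\Sigma$ by the monomial $ab$, keep all the functions $y_x$, and assign $y_b=1/z$ to $b$. These variables are log canonical for $\br$. They satisfy \eqref{eq:seed}: for the old $y_x$ because $a$ and $b$ were stable, and for $y_b$ by \eqref{eq:z} and \eqref{eq:zb}. Now apply $\phi$. It sends $ab=zuv$ to $c$, hence $a$ to $c/b$, and it sends $y_u$ and $y_b$ to the functions \eqref{eq:y}. So it produces exactly the variables and the functions $y_x$ of the glued seed. By \eqref{eq:phi}, that seed is a Poisson seed for $\br'$.
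\end{proof}

\begin{thm}\label{thm:comp}
The cluster structure $\mathcal C_{\alpha\beta}$ is compatible with the Sklyanin bracket of every R-matrix \eqref{eq:r}, and its extended exchange matrix has full rank.
\end{thm}

\begin{proof}
Use the brackets \eqref{eq:three}. By Proposition~\ref{prop:std}, $\Sigma_0$ is a Poisson seed for $\br_0$. By Lemma~\ref{lem:Poisson}, $\Sigma_1$ is a Poisson seed for $\br_1$, and by Proposition~\ref{prop:mut} so is $\Sigma_1'$. By Lemma~\ref{lem:Poisson} again, $\Sigma_{\alpha\beta}$ is a Poisson seed for $\br_2$. Proposition~\ref{prop:mut} and \eqref{eq:seed} give the two assertions.
\end{proof}

\begin{rem}
The linear condition on $r_0$ in \eqref{eq:r} entered only through the Jacobi identity. The proof also shows that the coefficients of $\Sigma_{\alpha\beta}$ are integer combinations of those of $\Sigma_0$, so they are rational whenever the latter are.
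\end{rem}

\section{Local regularity}\label{sec:reg}

\begin{lem}\label{lem:reg}
Gluing preserves local regularity.
\end{lem}

\begin{proof}
The function $c=ab-uv$ is regular. By \eqref{eq:y}, the only new exchange polynomials are those of $b$ and $u$. If $uu^*=aR+S$ is the old exchange relation of $u$, they are
\begin{equation}\label{eq:exch}
c+uv=b\cdot a,\qquad cR+bS=u\cdot(bu^*-vR).
\end{equation}
So the new adjacent variables $a$ and $bu^*-vR$ are regular.
\end{proof}

\begin{thm}\label{thm:reg}
The seed $\Sigma_{\alpha\beta}$ is locally regular.
\end{thm}

\begin{proof}
The seed $\Sigma_0$ is locally regular by Proposition~\ref{prop:std}, and $\Sigma_1$ is so by Lemma~\ref{lem:reg}. Then $\Sigma_1'$ is locally regular, by Lemma~\ref{lem:middle}(2) if $\alpha=n/2$. Apply Lemma~\ref{lem:reg} once more.
\end{proof}

Theorems~\ref{thm:comp} and~\ref{thm:reg}, with the count of stable variables in Section~\ref{sec:structure}, give Theorem~\ref{thm:main}. It remains to examine the mutation used for $\alpha=n/2$.

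\section{Technical results: the middle root}\label{sec:tech}

\begin{lem}\label{lem:middle}
Let $\alpha=n/2$ and $\Sigma_1'=\mu_{u_1}\Sigma_1$. Then
\begin{enumerate}
\item $(a_2,c_1)$ is a $(D_2,E_2)$-pair of $\Sigma_1'$;
\item $\Sigma_1'$ is locally regular.
\end{enumerate}
\end{lem}

\begin{proof}
Write $a,b,c,u,v$ for $a_1,b_1,c_1,u_1,v_1$. The second step of the path replaces $u$ by $w=E_2u$. The minors $a,u,w$ have size $n/2$, while $b,v,a_2,u_2$ do not. Let $P$ be the product of the two lower left corner minors of sizes $n/2\pm1$, which are stable. By \eqref{eq:rule}, $y_u=aw/P$ in $\Sigma_0$. The Desnanot--Jacobi identity for the lower left submatrix of size $n/2+1$, applied to the rows and columns $\alpha,\alpha+1$, reads $u\cdot E_2a=aw+P$. Thus the variable adjacent to $u$ in $\Sigma_0$ is the minor $u^*=E_2a$. By \eqref{eq:y} and \eqref{eq:exch}, in $\Sigma_1$ we have $y_u=cw/(bP)$, and the mutation replaces $u$ by
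\[
\tilde u=bu^*-vw=E_2c .
\]

(1) The arrows at $c$ in $\Sigma_1$ are $b\to c\to u$. In the mutation, the path $c\to u\to b$ cancels $b\to c$, and the other new arrows at $c$ go to stable variables. So the only arrow left at $c$ is $\tilde u\to c$. The derivation $E_2$ kills $u^*$, which has no row $\alpha+1$. By Lemma~\ref{lem:pairs} it therefore kills $\tilde u$ and all other variables of $\Sigma_1'$ except $c$. Hence $c$ is an $E_2$-sink. The variable $a_2$ is not joined to $u$, and $D_2$ kills $c$ and $\tilde u=(cw+bP)/u$. So $a_2$ is still a $D_2$-source, and its neighbor $u_2$ is not $\tilde u$.

(2) The seed $\Sigma_1$ is locally regular by Lemma~\ref{lem:reg}, and mutation at $\tilde u$ returns $u$. The only other exchange polynomials that change are those of the mutable neighbors of $u$, namely $b$ and $w$. The arrows at $b$ in $\Sigma_1'$ are $v\to b$, $w\to b$ and $b\to\tilde u$. So its exchange polynomial is $vw+\tilde u=bu^*$, as required.

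The function $y_w$ is the same in $\Sigma_0$ and $\Sigma_1$. It contains $u^{-1}$ and contains neither $a$ nor $b$. Write $uy_w/P=R/S$ with coprime monomials $R,S$, which then involve none of $a,b,u$. Mutation at $u$ turns $y_w$ into $u^*R/S$ in $\mu_u\Sigma_0$, and into $\tilde uR/(bS)$ in $\Sigma_1'$. The exchange polynomial of $w$ in $\Sigma_1'$ is therefore
\[
\tilde uR+bS=b\,(u^*R+S)-w\,vR .
\]
Here $u^*R+S$ is the exchange polynomial of $w$ in $\mu_u\Sigma_0$. It is divisible by $w$ in $\mathcal O(SL_n)$ by Proposition~\ref{prop:std}(1), and hence so is $\tilde uR+bS$.
\end{proof}

\end{document}
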